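\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate,booktabs}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\bd}{\mathbf d}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Chow--Waring rank over finite fields]{Almost all forms over a finite field have asymptotically the expected Chow--Waring rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torrance and Vannieuwenhoven conjectured that, with a short list of exceptions, a parameter count gives the number of terms $\ell_1^{d_1}\cdots\ell_k^{d_k}$ needed to express a generic complex form. We prove that this count remains correct to leading order when the form and all the linear factors must be defined over a finite field. The result holds for every partition of every degree $d\ge3$ as the number of variables grows, uniformly over all finite fields of characteristic larger than the exponents. For Chow rank every finite field is allowed: almost every cubic in $n$ variables over $\FF_2$ has Chow rank $(1+o(1))n^2/18$. We also find the logarithmic size of every secant set, and bound the maximal Chow rank by $(d/(d-1))^2+o(1)$ times the parameter count. Over small fields, we replace Terracini's lemma by an all-or-nothing principle for the information that a random sum carries about one of its terms.
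\end{abstract}

\maketitle

\section{Introduction}

Waring's problem for forms asks how many powers of linear forms must be added to obtain a given homogeneous polynomial. More generally, let $\bd=(d_1,\dots,d_k)$ be a partition of $d$. The \emph{$\bd$th Chow--Waring rank} of a form $f\in S^d\FF^n$ is the least $s$ for which
\begin{equation}\label{decomposition}
 f=\sum_{i=1}^s c_i\,\ell_{i,1}^{d_1}\cdots\ell_{i,k}^{d_k},\qquad c_i\in\FF,\quad \ell_{i,j}\in\FF^n .
\end{equation}
The partition $(d)$ gives the \emph{Waring rank}. The partition $(1,\dots,1)$ gives the \emph{Chow rank}, which is the least number of product gates in a homogeneous depth-three circuit for $f$.

Put $N=\binom{n+d-1}{d}$. Each term of \eqref{decomposition} depends on about $kn$ parameters, so one expects most forms to have rank about $N/(kn)$. Over $\CC$, Terracini's lemma turns this into a question about tangent spaces. Torrance and Vannieuwenhoven \cite[Conjecture 1.1]{TV} conjectured that the exact parameter count is correct apart from known exceptions. The main results in this direction are collected in Table~\ref{known}.

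\begin{table}[ht]
\caption{Earlier results on the generic rank over $\CC$.}\label{known}
\begin{tabular}{cccc}
\toprule
$\bd$ & Variables & Precision & Reference\\
\midrule
$(d)$ & any & exact & \cite{AH}\\
$(d-1,1)$ & any & exact & \cite{AV}\\
$(1,1,1)$ & any & exact & \cite{TV}\\
$(1,\dots,1)$ & $4$ & exact & \cite{TV}\\
any & any & error at most $kn$ & \cite{BC}\\
\bottomrule
\end{tabular}
\end{table}

Over a finite field the natural meaning of ``generic'' is ``almost all,'' and the parameter count becomes a lower bound of Shannon type. The results in Table~\ref{known} give no matching upper bound. A dominant map can miss almost all rational points, and B\'ezout's theorem bounds the number of isolated decompositions of a form only by $2^{O(N)}$, which over $\FF_2$ exceeds the number of all forms. The evident upper bound for Chow rank, with one term for each monomial of degree $d-1$, is about $d^2$ times the parameter count. Constant-factor gaps of this kind appear in the work of Howell on tensor rank \cite{Howell} and of Cohen and Litsyn on Reed--Muller codes \cite{CL}. Buczy\'nski and Micha\l ek \cite{BM} recently closed the gap for the maximal rank of three-way tensors over real and algebraically closed fields, by rescaling a neighborhood of the origin. That argument is unavailable over a finite field.

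\subsection{Main contribution}
We show that the parameter count is attained over finite fields.

\begin{theorem}\label{main}
Let $\bd$ be a partition of $d\ge3$ with $k$ parts, and let $\varepsilon>0$. There are $c,n_0>0$, depending only on $\bd$ and $\varepsilon$, with the following property. If $n\ge n_0$ and $\FF$ is any finite field of characteristic $p>\max_j d_j$, then all but a fraction $\exp(-cn^{d-1})$ of the forms in $S^d\FF^n$ have $\bd$th Chow--Waring rank between $(1-\varepsilon)N/(kn)$ and $(1+\varepsilon)N/(kn)$.
\end{theorem}

Both hypotheses are needed. Most quadrics have Chow rank about $n/2$, while the count predicts $n/4$. If $p\le\max_jd_j$, then no term of \eqref{decomposition} contains a squarefree monomial, so the terms do not even span.

\begin{corollary}
Let $d\ge3$. Over every finite field, almost all forms of degree $d$ have Chow rank $(1+o(1))\,n^{d-1}/(d\cdot d!)$. If $p>d$, almost all have Waring rank $(1+o(1))\,n^{d-1}/d!$.
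\end{corollary}

The \emph{secant set} $\Sigma_s(\FF_q)$ consists of the forms of rank at most $s$. The next result is the arithmetic counterpart of nondefectivity of all secant varieties.

\begin{theorem}\label{secant}
Fix a partition $\bd$ of $d\ge3$ with $k$ parts. As $n\to\infty$,
\[
 \log_q|\Sigma_s(\FF_q)|=(1+o(1))\min\{skn,N\},
\]
uniformly in $s\ge1$ and in all fields $\FF_q$ of characteristic $p>\max_jd_j$.
\end{theorem}

The method also bounds the rank of every form, within a factor $1+O(1/d)$ of the optimum.

\begin{theorem}\label{maximal}
Fix $d\ge3$ and a finite field $\FF$. Every form in $S^d\FF^n$ has Chow rank at most
$\bigl((\frac{d}{d-1})^2+o(1)\bigr)\frac{N}{dn}$.
\end{theorem}

These are statements about leading terms. They do not settle the exact conjecture of \cite{TV} in characteristic zero.

\subsection{Outline}
Section~\ref{entropy} replaces the dimension of a secant variety by the entropy of a sum of random terms. Section~\ref{matrices} shows that a $\GL$-invariant random matrix of nearly full entropy is close to being uniform subject to a few linear relations among its rows. Section~\ref{principle} contains the central step: a combination of the linear factors of a term is almost determined by the sum, or else the sum reveals almost nothing new about that term. In Section~\ref{sums} we compute the entropy, and in Section~\ref{proofs} we pass from entropy to rank.

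Several ideas come from elsewhere. The central step plays the role of the stationarity lemma of \AA dlandsvik \cite{Adl} and Blomenhofer--Casarotti \cite{BC}, which we use directly for large fields. Comparing nested numbers of variables by means of symmetry is inspired by the proofs that Reed--Muller codes achieve capacity \cite{RP,AS}. The row relations of Section~\ref{matrices} are analogous to the zoom-outs of Khot, Minzer, and Safra \cite{KMS}.

\section{Secant sets and entropy}\label{entropy}

Throughout, $\FF=\FF_q$ has characteristic $p>\max_jd_j$, and $d\ge3$. Unless we say otherwise, $q$ is fixed and implied constants may depend on it. Theorem~\ref{maximal} requires slightly more general spaces than $S^d\FF^n$.

\begin{definition}
Fix positive integers $m_1,\dots,m_k$ with sum $m$, and a subgroup $\Gamma\subset\prod_j\GL_{m_j}(\FF)$ that acts irreducibly on each $\FF^{m_j}$. Put $E_j(n)=\FF^{m_j\times n}$. An \emph{admissible family} is a sequence of quotients $V(n)$ of $\bigotimes_jS^{d_j}E_j(n)$ such that left multiplication by $\Gamma$ descends to $V(n)$, and right multiplication by any $n\times t$ matrix descends to a map $V(n)\to V(t)$.

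We view $x=(e_1,\dots,e_k)\in\prod_jE_j(n)$ as an $m\times n$ matrix and write $\varphi(x)\in V(n)$ for the class of $\bigotimes_je_j^{d_j}$. The \emph{rank} of $v\in V(n)$ is the least number of values of $\varphi$ whose span contains $v$. We put $N(n)=\dim V(n)$.
\end{definition}

\begin{example}\label{examples}
Taking all $m_j=1$, trivial $\Gamma$, and $V(n)=S^d\FF^n$ gives Chow--Waring rank. For $\bd=(1,\dots,1)$ and $(m_1,\dots,m_d)=(1,j,\dots,j)$, the spaces $\FF^n\otimes S^{d-1}(\FF^{j\times n})$ form an admissible family, with $\Gamma=\GL_j(\FF)$ acting diagonally.
\end{example}

Since each $d_j!$ is invertible, polarization writes the class of any elementary tensor of $\bigotimes_jE_j(n)^{\otimes d_j}$ as an $\FF_p$-linear combination of at most $2^d$ values of $\varphi$. In particular, these values span $V(n)$ over $\FF_p$. Counting the basis tensors that involve one of the last $n-t$ columns gives
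\begin{equation}\label{Nlip}
 N(n)\le N(t)+O\bigl((n-t)n^{d-1}\bigr)\qquad(t\le n).
\end{equation}

Logarithms, entropies $H$, and mutual informations $I$ are to base $q$. We write $\|\cdot\|$ for total variation distance. Let $x_1,x_2,\dots$ be independent uniform $m\times n$ matrices, and put $T_{s,n}=\sum_{i\le s}\varphi(x_i)$. Most of the paper is devoted to the following result.

\begin{theorem}\label{entropythm}
For every admissible family, $H(T_{s,n})\ge\min\{smn,N(n)\}-o(n^d)$ uniformly in $s$.
\end{theorem}

We use three standard facts.
\begin{enumerate}[(E1)]
\item For independent $S,X,Y$ in an abelian group,
\[H(S+X+Y)-H(S+X)\le H(S+Y)-H(S).\]
This is the Kaimanovich--Vershik inequality; see \cite{Tao}. In particular, $H(T_{s,n})$ is concave in $s$.
\item Let $h(X\mid Y)=-\log\Pr(X\mid Y)$, a random variable with mean $H(X\mid Y)$. If $X$ takes at most $M$ values given $Y$, then $\EE\,q^{h(X\mid Y)}\le M$. Also $\EE\,q^{h(X\mid Y,Z)-h(X\mid Y)}\le1$. Both follow by writing out the expectation.
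\item If the laws of $(X,Y)$ and $(X',Y')$ are at distance at most $\eta$, and $X,X'$ lie in a set of size $M$, then $|H(X\mid Y)-H(X'\mid Y')|\le\eta\log M+1$. To see this, couple the pairs and condition on whether they agree.
\end{enumerate}

\section{Invariant random matrices}\label{matrices}

For a subspace $u\subset(\FF^R)^*$, let $\pi_{u,t}$ be the uniform law on the $R\times t$ matrices whose columns are annihilated by $u$. We call the elements of $u$ \emph{relations}. No constant in this section depends on $R$. Fix a nontrivial additive character $\chi$ of $\FF$.

\begin{lemma}\label{gap}
Let $E$ be a finite-dimensional $\FF$-vector space, and give $E^t$ the uniform measure. If $f:E^t\to\mathbb R$ is $\GL_t(\FF)$-invariant and $f'$ depends only on the first $t-1$ columns, then $\Var f\le2\,\EE(f-f')^2$.
\end{lemma}

\begin{proof}
The characters of $E^t$ are indexed by $(E^*)^t$, and $\widehat f$ is constant on $\GL_t(\FF)$-orbits. In each nonzero orbit, at least half of the elements have nonzero last column. At these elements $\widehat{f'}$ vanishes. Now apply Parseval's identity.
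\end{proof}

The next lemma is a case of the known principle that an almost idempotent measure is almost uniform on a subgroup; compare \cite{Tao}.

\begin{lemma}\label{idempotent}
For all $K,\beta>0$ there are $D,\gamma>0$ with the following property. Let $\mu$ be an $\FF^\times$-invariant law on $\FF^R$ with $H(\mu)\ge R-K$ and $\|\mu*\mu-\mu\|\le\gamma$. Then $\|\mu-\pi_{u,1}\|\le\beta$ for some $u$ with $\dim u\le D$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $\mu$ with respect to the uniform measure. Since $|\widehat f^{\,2}-\widehat f\,|\le2\gamma$, each Fourier coefficient is within $4\gamma$ of $0$ or of $1$. Let $u$ be the set of frequencies of the second kind. For $\omega\in u$ we have $\|\chi\circ\omega-1\|^2_{L^2(\mu)}\le8\gamma$. The triangle inequality then gives $\operatorname{Re}\widehat f(\omega+\omega')\ge1-16\gamma$ for $\omega,\omega'\in u$. For small $\gamma$, it follows that $u$ is closed under addition. It is $\FF^\times$-stable, so it is a subspace.

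Put $f_1=f\,1_{f\le M}$. From $\EE f\log f\le K$ we get $\|f-f_1\|_1\le\theta:=(K+1)/\log M$. If $\theta$ and $\gamma$ are small, then $|\widehat{f_1}|\ge1/2$ on $u$, so $|u|\le4M$ by Parseval's identity.

Let $e$ be the density of $\pi_{u,1}$, so that $\widehat e=1_u$ and $|\widehat f-\widehat e\,|\le4\gamma$. Then
\[
 \|f*(f-e)\|_1\le2\theta+4\gamma\sqrt M,\qquad \|f*e-e\|_2\le8\gamma\sqrt M .
\]
Hence $\|f-e\|_1\le2\gamma+2\theta+12\gamma\sqrt M$. Choose $M$ large and then $\gamma$ small.
\end{proof}

We write $W_t$ for the first $t$ columns of a matrix $W$.

\begin{proposition}\label{structure}
For all $C,\eta>0$ there are integers $\ell,D$ with the following property. Let $W$ be a random $R\times(t_0+\ell)$ matrix whose law is invariant under invertible column operations. Put $\Delta(t)=Rt-H(W_t)$, and suppose that $\Delta(t_0+\ell)-\Delta(t_0)\le C\ell$.

Then there are $t\in(t_0,t_0+\ell]$ and a space of relations $U=U(W_t)$ of dimension at most $D$ such that
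\[
 \EE\,\bigl\|\operatorname{law}(W_t\mid U)-\pi_{U,t}\bigr\|\le\eta .
\]
The function $U$ commutes with every row permutation that preserves the law of $W$.
\end{proposition}

\begin{proof}
Let $w_i$ be the $i$th column, and let $\mu_\tau$ be the law of $w_{\tau+1}$ given $W_\tau$. The first and second differences of $\Delta$ are
\begin{align*}
 \Delta(\tau+1)-\Delta(\tau)&=\EE\,(R-H(\mu_\tau)),\\
 \Delta(\tau+2)-2\Delta(\tau+1)+\Delta(\tau)&=I(w_{\tau+1};w_{\tau+2}\mid W_\tau).
\end{align*}
Both are nonnegative. Take $\ell$ even. The first difference is then at most $2C$ up to $t_0+\ell/2$. So for some $\tau\in[t_0,t_0+\ell/2)$ the second difference is at most $4C/\ell$. Put $t=\tau+1$.

Given $W_\tau$, each of $w_{\tau+2}$, $w_{\tau+1}+w_{\tau+2}$, and $cw_{\tau+1}$ with $c\in\FF^\times$ has law $\mu_\tau$. By Pinsker's inequality, both $\|\mu_\tau*\mu_\tau-\mu_\tau\|$ and $\|\mu_t-\mu_\tau\|$ have mean $O(\sqrt{C/\ell})$. Let $0<\beta<1/8$, take $D$ from Lemma~\ref{idempotent} with $K=2C/\beta$, and choose $\ell$ large. Outside an event of probability $2\beta$, there is a space $u$ with
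\[
 \dim u\le D,\qquad\|\mu_\tau-\pi_{u,1}\|\le\beta,\qquad\|\mu_t-\pi_{u,1}\|\le2\beta .
\]

Distinct laws $\pi_{u,1}$ are at distance at least $1/2$. Let $U$ be the unique space of dimension at most $D$ with $\|\mu_t-\pi_{U,1}\|<1/4$, and put $U=0$ if there is none. This is a $\GL_t(\FF)$-invariant function of $W_t$ with the stated symmetry. Define $U'$ in the same way from $\mu_\tau$.

Let $F(u,w)$ be the mass function of $(U,W_t)$. Let $F'$ be that of $(U',W')$, where $W'$ is $W_\tau$ followed by a fresh column with law $\pi_{U',1}$. Then $\|F-F'\|\le5\beta$. If $u$ does not annihilate $w$, it fails to annihilate the last column for at least half of the orbit of $w$. So $F$ gives such pairs mass at most $10\beta$.

For each $u$, apply Lemma~\ref{gap} to $\sqrt{F(u,\cdot)}$ and $\sqrt{F'(u,\cdot)}$ on $(u^\perp)^t$. We obtain constants $c_u\ge0$ with
\[
 \sum_u\sum_{w\in(u^\perp)^t}\bigl(\sqrt{F(u,w)}-c_u\bigr)^2\le2\sum_{u,w}|F(u,w)-F'(u,w)|\le20\beta .
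\]
By Cauchy--Schwarz, $F$ is within $O(\sqrt\beta)$ in $\ell^1$ of the function $c_u^2\,1_{(u^\perp)^t}(w)$. Rescaling each $c_u^2$ to give total mass $\Pr(U=u)$ at most doubles this distance. It remains to choose $\beta$ small.
\end{proof}

\section{An all-or-nothing principle}\label{principle}

A sum might reveal some combinations of the linear factors of its terms and hide others. To keep track of this, fix a subspace $A\subset(\FF^m)^*$ of dimension $a$, and write $Ax$ for the family of row combinations $(\alpha x)_{\alpha\in A}$. For independent uniform $m\times t$ matrices $x_i$, define
\[
 S_{s,t}=S^A_{s,t}=\Bigl(\sum_{i\le s}\varphi(x_i),\ \sum_{i\le s}x_i,\ \text{the multiset }\{Ax_1,\dots,Ax_s\}\Bigr).
\]
Regarding multisets as elements of a free abelian group, we have $S_{s,t}=\sum_i\psi(x_i)$ for a suitable map $\psi$. We call this the \emph{statistic} of the points $x_1,\dots,x_s$. It is compatible with column operations and with deleting columns.

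\begin{proposition}\label{dichotomy}
Fix $c>0$ and $0<\delta<1$. Let $n$ be large, let $cn^2\le s\le n^d$, and put $s'=\lceil(1-\delta)s\rceil$. For some $t\in[(1-\delta)n,n]$, one of the following holds:
\begin{enumerate}[(i)]
\item $H(\alpha x_1\mid S_{s',t})\le\delta n$ for some $\alpha\notin A$;
\item $I(x_1;S_{s,t})\le at+\delta n$.
\end{enumerate}
\end{proposition}

Here is the idea. Draw a guess $y$ for $x_1$ using only the statistic. Then the list of all points says no more about $y$ than the statistic does. By Proposition~\ref{structure}, the dependence between $y$ and the points comes from linear relations. If (i) fails, the statistic loses a definite amount of information about every relation that uses the hidden rows. So such relations cannot account for the dependence.

The proof occupies the rest of this section. Implied constants may depend on $c$ and $\delta$.

\subsection{The number of columns}
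Put $I_t=I(x_1;S_{s,t})$. The functions $I_t$ and $I(\alpha x_1;S_{s',t})$, for $\alpha\notin A$, are nondecreasing in $t$. Their sum is at most $(m+q^m)n$ for $t\le n$. Put
\[
 C=2(m+q^m)/\delta,\qquad\eta=\delta^2/(16m^2),
\]
and take $\ell,D$ from Proposition~\ref{structure}. There is an interval $[t_0,t_0+\ell]\subset[(1-\delta)n,n]$ on which each of these functions increases by at most $C\ell$.

Let $P=(x_1,\dots,x_s)$ have $t_0+\ell$ columns. Given $P$, draw $y$ from the conditional law of $x_1$ given the statistic. Let $W=(P,y)$, a matrix with $m(s+1)$ rows. Its law is invariant under column operations and under permutations of the $x_i$. Since $P$ and $y$ are each uniform, $\Delta(t)=I(P_t;y_t)\ge I_t$, with equality at $t=t_0+\ell$. So Proposition~\ref{structure} applies, and provides $t$ and $U$.

From now on all matrices are truncated to $t$ columns, and $S=S_{s,t}$. The pair $(S,y)$ still has the law of $(S,x_1)$. Let $\iota=mt-h(y\mid P)$ be the logarithm of the density of $W$ with respect to the uniform law, evaluated at $W$. Then
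\begin{equation}\label{iota}
 \iota\le mt,\qquad I_t\le\EE\,\iota\le I_t+C\ell,\qquad\EE\,(at-\iota)^+=O(\log n).
\end{equation}
The last bound follows from (E2), because $Ay$ is one of the $Ax_i$.

We assume that (i) fails for this $t$, and prove (ii).

\begin{lemma}\label{flat}
For each $\alpha\notin A$, we have $h(\alpha x_1\mid S_{s',t})\ge\delta n/2$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Call this random variable $h_t$, and define $h_{t-1}$ from the first $t-1$ columns. By the choice of $t_0$, the mean of $h_t-h_{t-1}$ is $O(1)$. Summing over the values of $\alpha x_1$ gives $\EE\,q^{h_t-h_{t-1}}\le q$. Therefore $\EE|h_t-h_{t-1}|=O(1)$.

The function $\min\{h_t/n,2\}$ is $\GL_t(\FF)$-invariant, so it has variance $O(1/n)$ by Lemma~\ref{gap}. Its mean is at least $\delta-o(1)$, by (E2) and the failure of (i). Apply Chebyshev's inequality.
\end{proof}

\subsection{The relations}
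Let $u$ be a space of relations of dimension at most $D$. Write its elements as $\omega=(\omega_1,\dots,\omega_s,\omega_y)$, with entries in $(\FF^m)^*$. Put two indices $i,i'$ in the same \emph{class} if $\omega_i=\omega_{i'}$ for all $\omega\in u$. There are at most $q^{mD}$ classes.

Choose a largest class, and let $\omega_0$ be the entry of $\omega$ on it. Let $\cC$ be the set of other classes. For $J\in\cC$, write the entry of $\omega$ on $J$ as $\omega_0+\bar\omega_J$. Then
\begin{equation}\label{relation}
 \omega(W)=\omega_0\sum_{i\le s}x_i+\sum_{J\in\cC}\bar\omega_J\sum_{i\in J}x_i+\omega_y\,y .
\end{equation}
For a subspace $v\subset u$, let $\cC(v)$ be the set of $J$ such that $\bar\omega_J\ne0$ for some $\omega\in v$. Define
\[
 \rho(v)=t\dim v-\sum_{J\in\cC(v)}\log\binom{s}{|J|},\qquad\rho^*(u)=\max_{v\subset u}\rho(v).
\]
Call $v$ \emph{tame} if $\bar\omega_J\in A$ for all $\omega\in v$ and $J\in\cC$.

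\begin{lemma}\label{regular}
With probability at least $1-3\eta-o(1)$, we have $\rho^*(U)\le\iota+\sqrt n$, and $u=U$ has the following properties.
\begin{enumerate}[(a)]
\item The classes in $\cC$ have total size $O(n/\log n)$.
\item No nonzero $\omega\in u$ with $\omega_y=0$ is supported on the classes of size one.
\item Every tame $v\subset u$ satisfies $\rho(v)\le at+\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a value $u$ of $U$ good if $\|\operatorname{law}(W\mid U=u)-\pi_{u,t}\|\le1/2$. Then $U$ is good with probability at least $1-2\eta$. The fiber of $U$ over a good value contains a fraction at least $q^{-Dt}/2$ of all matrices. So there are at most $2q^{Dt}$ good values, and they are permuted by the symmetric group $\mathfrak S_s$.

Let $j$ be the total size of the classes in $\cC$. A permutation that fixes every element of $u$ preserves every class. Hence the orbit of $u$ has at least $\binom sj/|\GL_D(\FF)|$ elements, and $\binom sj\le q^{O(n)}$ for good $u$. Since $s\ge cn^2$ and $s-j\ge q^{-mD}s$, this forces $j<n$. Then $\binom sj\ge(cn)^j$ gives (a).

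With probability at least $1-\eta$, the space $U$ annihilates $W$. The probability that the uniform matrix $P$ satisfies a nonzero relation among at most $q^{mD}$ points is at most $s^{O(1)}q^{-t}$. This gives (b).

For a pair $v\subset u$, let $\mathcal E$ be the event that some permutation of $v$ annihilates $W$. By \eqref{relation}, a uniform matrix lies in $\mathcal E$ with probability at most $q^{-\rho(v)}$. Consequently
\[
 \Pr\bigl(\mathcal E\text{ and }\iota<\rho(v)-\sqrt n\bigr)\le q^{-\sqrt n}.
\]
If $v$ is tame, then $\mathcal E$ depends only on $y$ and the last two components of $S$. Given $\sum_ix_i$ and all the $Ax_i$, the point $x_1$ is uniform on a set of size $q^{(m-a)t}$. As $(S,y)$ has the law of $(S,x_1)$, the joint law of $y$ and these two components has density at most $q^{at}$ with respect to the product of its marginals. Thus $\Pr(\mathcal E)\le q^{at-\rho(v)}$. There are $s^{O(1)}$ orbits of pairs $v\subset u$, so a union bound finishes the proof.
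\end{proof}

\subsection{The loss of information}

\begin{lemma}\label{loss}
Let $u$ satisfy (a)--(c). Let $(\tilde P,\tilde y)$ have law $\pi_{u,t}$, and let $\tilde S$ be the statistic of $\tilde P$. Then, uniformly in $u$,
\[
 mt-H(\tilde y\mid\tilde S)\le\max\{at,\ \rho^*(u)-\delta n/2\}+o(n).
\]
\end{lemma}

\begin{proof}
We omit the tildes.

\emph{Step 1: Removing the constraints.}
Let $Q$ contain one index from each class of size at least two. By (b), the contribution of $(x_Q,y)$ to the map $\omega\mapsto\omega(W)$ ranges over all of $\Hom(u,\FF^t)$. So the points outside $Q$ are independent and uniform. Let $S_0$ be their statistic, and let $\sigma_0\in\Hom(u,\FF^t)$ be their contribution.

Given these points, $(x_Q,y)$ is uniform on the fiber over $-\sigma_0$. Hence
\[
 H(y\mid S)\ge H(y\mid S_0,x_Q)\ge H(x_Q,y\mid S_0)-mt|Q|=H(\sigma_0\mid S_0)+mt-t\dim u .
\]
Since $S_0$ records the sum of its points, we may subtract the term in $\omega_0$. This gives
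\begin{equation}\label{step1}
 mt-H(y\mid S)\le t\dim u-H(\sigma\mid S_0),\qquad
 \sigma(\omega)=\sum_{J\in\cC}\bar\omega_J\sum_{i\in J\setminus Q}x_i .
\end{equation}

\emph{Step 2: Choosing the indices at random.}
Every set $J\setminus Q$ is nonempty. As $S_0$ is symmetric, the law of $(\sigma,S_0)$ is unchanged if we replace these sets by disjoint random sets of the same sizes, independent of the points.

Among the indices outside $Q$, set aside a \emph{core} consisting of one index $r_J$ for each $J\in\cC$ and $s'-1$ further indices. From the remaining indices form disjoint \emph{pools} of a common size $M=\Omega(s)$, one for each $J$. Replace $J\setminus Q$ by $\{r_J\}\cup B_J$, where $B_J$ is a uniform subset of its pool of size $|J\setminus Q|-1$. Then
\[
 \sigma(\omega)=X(\omega)+\sum_J\bar\omega_J\sum_{i\in B_J}x_i,\qquad X(\omega)=\sum_J\bar\omega_Jx_{r_J}.
\]
By (a), the number of choices of $B_J$ is at least
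\begin{equation}\label{choices}
 \binom{s}{|J|}q^{-O(|J|+\log s)}=\binom s{|J|}q^{-o(n)}.
\end{equation}
Let $S_1$ be the statistic of the core, and let $\Pi$ be the list of the other points outside $Q$. Then $H(\sigma\mid S_0)\ge H(\sigma\mid S_1,\Pi)$.

\emph{Step 3: Counting collisions.}
Given $S_1$, draw an independent copy $(X',B')$ of $(X,B)$, and form $\sigma'$ with the same $\Pi$. For fixed $B,B'$, put
\[
 v=\{\omega\in u:\ \bar\omega_J=0\text{ whenever }B_J\ne B'_J\}.
\]
As $\Pi$ varies, the difference of the pool contributions to $\sigma$ and $\sigma'$ is uniform on $\Hom(u/v,\FF^t)$. Thus $\sigma=\sigma'$ has probability $q^{-t\dim(u/v)}$ if $X|_v=X'|_v$, and probability zero otherwise. A given $v$ can occur only if $B'_J=B_J$ for all $J\in\cC(v)$. By \eqref{choices},
\[
 \Pr(\sigma'=\sigma\mid S_1,X,B)\le\sum_{v\subset u}q^{-t\dim u+\rho(v)-h(X|_v\,\mid\,S_1)+o(n)} .
\]
Now $H(\sigma\mid S_1,\Pi)$ is the mean of $-\log\Pr(\sigma'=\sigma\mid S_1,X,B,\Pi)$. Jensen's inequality in $\Pi$ gives
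\begin{equation}\label{step3}
 t\dim u-H(\sigma\mid S_1,\Pi)\le\EE\max_{v\subset u}\bigl(\rho(v)-h(X|_v\mid S_1)\bigr)+o(n).
\end{equation}

\emph{Step 4: Bounding the maximum.}
A tame $v$ contributes at most $at+\sqrt n$, by (c). Otherwise choose $\omega\in v$ and $J$ with $\alpha=\bar\omega_J\notin A$. Let $Y$ be the list of points $x_{r_{J'}}$ with $J'\ne J$. By (E2), with probability $1-o(1)$,
\[
 h(X|_v\mid S_1)\ge h(X(\omega)\mid S_1)\ge h(X(\omega)\mid S_1,Y)-\sqrt n .
\]
Given $Y$, knowing $X(\omega)$ amounts to knowing $\alpha x_{r_J}$, and knowing $S_1$ amounts to knowing the statistic of the other $s'$ core points. By Lemma~\ref{flat}, the right side is at least $\delta n/2-\sqrt n$ with probability $1-o(1)$.

There are $O(1)$ subspaces $v$, and each has $\rho(v)\le Dt$. So the exceptional events contribute $o(n)$ to \eqref{step3}. Combine this with \eqref{step1}.
\end{proof}

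\begin{proof}[Proof of Proposition~\ref{dichotomy}]
Given $U$, draw $(\tilde P,\tilde y)$ from $\pi_{U,t}$. The resulting law is within $\eta$ of that of $W$. By (E3),
\[
 I_t=mt-H(y\mid S)\le mt-H(\tilde y\mid\tilde S,U)+\eta mn+1 .
\]
Use Lemma~\ref{loss} on the event of Lemma~\ref{regular}, and the trivial bound $mt$ off it. This yields
\[
 I_t\le\EE\max\{at,\iota-\delta n/2\}+4\eta mn+o(n).
\]
The maximum equals $\iota-\min\{\iota-at,\delta n/2\}$. So \eqref{iota} gives
\[
 \frac{\delta}{2m}\,\EE(\iota-at)^+\le\EE\min\{(\iota-at)^+,\delta n/2\}\le4\eta mn+o(n).
\]
By the choice of $\eta$, we conclude that $I_t\le\EE\,\iota\le at+\delta n/2+o(n)$, which proves (ii).
\end{proof}

\section{The entropy of a random sum}\label{sums}

\subsection{Filling the ambient space}
If one more tangent space adds nothing to a span of generic tangent spaces, then that span is the ambient space. The next lemma is the analogue for entropy.

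\begin{lemma}\label{filling}
For each $\varepsilon>0$ there is $C$ with the following property. Let $A\subsetneq(\FF^m)^*$ be $\Gamma$-stable. Let $x$ be a uniform $m\times n$ matrix, and let $S$ be an independent, finitely supported variable in the target group of $\psi$. Then
\[
 H(S)\ge(1-\varepsilon)N(n)-Cn^{d-1}\kappa,\qquad\text{where }\kappa=H(S+\psi(x)\mid Ax)-H(S).
\]
\end{lemma}

\begin{proof}
Put $Z=\{z:Az=0\}\ne0$ and $\Lambda=\Hom_{\FF_p}(V(n),\FF_p)$. Write $\partial_zf(x)=f(x+z)-f(x)$. Let $\Lambda_e$ consist of those $\lambda$ for which all $(e+1)$-fold differences of $\lambda\varphi$ along $Z$ vanish. Then $\Lambda_d=\Lambda$.

We claim that $\Lambda_0=0$. Let $\lambda\in\Lambda_0$. In coordinates over $\FF_p$, the polynomial $f=\lambda\varphi$ is homogeneous of degree $d_j<p$ in the $j$th block. For $z\in Z$, the function $\partial_zf$ vanishes, and hence so does the polynomial $\partial_zf$. Its part of degree $d-1$ is the sum of the derivatives of $f$ along the $k$ blocks of $z$. These have distinct multidegrees, so each is zero. By the irreducibility assumption on $\Gamma$, the space $Z$ projects onto some $E_j(n)$. Euler's identity gives $d_jf=0$. The values of $\varphi$ span, so $\lambda=0$.

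For $(X,\Theta)$ independent of $S$, define the \emph{cost} of $X$ given $\Theta$ to be $H(S+X\mid\Theta)-H(S)$. Further conditioning does not increase it. By (E1), it is subadditive on conditionally independent summands.

Let $w$ be a uniform matrix, and let $z$ and the $z_{i,j}$ be uniform in $Z$, all independent. For $1\le e\le d$, put
\[
 X_e=\sum_{j_1,\dots,j_{e-1}=1}^p\psi(w+z+z_{1,j_1}+\dots+z_{e-1,j_{e-1}}),\qquad\Theta_e=\bigl(w,(z_{i,j})_{i<e}\bigr).
\]
The cost of $X_1$ given $\Theta_1$ is $\kappa$. Given $\Theta_e$, the variable $X_{e+1}$ is a sum of $p$ independent copies of $X_e$. So the cost of $X_e$ given $\Theta_e$ is at most $p^{e-1}\kappa$.

Let $\lambda\in\Lambda_e$ act on the first component of $X_e$. For an $\FF_p$-valued function $f$, we have $\sum_{j=1}^pf(x+z_{i,j})=\sum_j\partial_{z_{i,j}}f(x)$. Therefore $\lambda(X_e)$ is an affine function of $z$ over $\FF_p$, with linear part
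\[
 L_\lambda(z)=\partial_{\bar z_1}\cdots\partial_{\bar z_{e-1}}\partial_z(\lambda\varphi)(w),\qquad\bar z_i=\sum_jz_{i,j}.
\]
This vanishes for all $\Theta_e$ exactly when $\lambda\in\Lambda_{e-1}$. In an $\FF_p$-basis of $Z$, the coordinates of $L_\lambda$ are polynomial functions of degree at most $d-1$ in the uniform variables $w,\bar z_1,\dots,\bar z_{e-1}$. Such functions form a space of dimension $O(n^{d-1})$. Each nonzero one is nonzero with probability at least $2^{1-d}$.

Let $K$ be a subspace of $\Lambda_e/\Lambda_{e-1}$. Filter it by the first coordinate of $L_\lambda$ that is not identically zero. At least $\Omega(\dim K/n^{d-1})$ coordinates occur in this way. By triangularity, the map $\lambda\mapsto L_\lambda$ has expected rank $\Omega(\dim K/n^{d-1})$ on $K$. Hence, for $r=C'n^{d-1}$ independent copies of $\Theta_e$ with $C'$ large, the common kernel has expected dimension at most $\varepsilon\dim(\Lambda_e/\Lambda_{e-1})$.

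Let $Y_e$ be the sum of the corresponding $r$ independent copies of $X_e$, chosen independently for each $e$. Put $Y=\sum_eY_e$, and let $\Theta$ collect all conditioning variables. Given $\Theta$, the variable $Y_e$ is constant on $\Lambda_{e-1}$. Its restriction to $\Lambda_e$ is uniform on an affine space, whose dimension is the codimension of the common kernel above. The chain rule gives
\[
 H(Y\mid\Theta)\ge\sum_{e=1}^dH\bigl(Y|_{\Lambda_e}\bigm|Y_1,\dots,Y_{e-1},\Theta\bigr)\ge(1-\varepsilon)N(n).
\]
On the other hand, $H(Y\mid\Theta)\le H(S+Y\mid\Theta)\le H(S)+dp^dr\kappa$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{entropythm}]
We show, by descending induction on the $\Gamma$-stable subspace $A$, that
\begin{equation}\label{claim}
 H(S^A_{s,n})\ge\min\{smn,N(n)\}-o(n^d)
\end{equation}
uniformly in $s$. The case $A=0$ proves the theorem, since $H(S^0_{s,n})\le H(T_{s,n})+mn$.

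The left side is nondecreasing in $s$ and $n$. So, given $\varepsilon>0$, it suffices to prove \eqref{claim} with error $O(\varepsilon n^d)$ when $\varepsilon n^{d-1}\le s\le\lceil N(n)/(mn)\rceil$. If $A=(\FF^m)^*$, then $H(S^A_{s,n})\ge smn-\log s!$, which is enough.

Otherwise take $C\ge1$ from Lemma~\ref{filling}, and put $\delta=\varepsilon/C$. Because $d\ge3$, Proposition~\ref{dichotomy} applies.

\emph{Case 1: Alternative (i) holds.} By symmetry, the same bound holds for $\alpha\gamma$ for every $\gamma\in\Gamma$. Let $A'$ be spanned by $A$ and $\alpha\Gamma$. Then
\[
 H(S^{A'}_{s',t})\le H(S^A_{s',t})+s'm\delta n\le H(S^A_{s,n})+O(\varepsilon n^d).
\]
The induction hypothesis for $A'$, together with \eqref{Nlip}, gives the claim.

\emph{Case 2: Alternative (ii) holds.} We have $I(Ax_1;S_{s,t})\ge at-\log s$. Therefore
\[
 H(S_{s,t}\mid Ax_1)-H(S_{s-1,t})=I(x_1;S_{s,t}\mid Ax_1)\le2\delta n .
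\]
Lemma~\ref{filling} gives $H(S_{s-1,t})\ge(1-\varepsilon)N(t)-2\varepsilon n^d$. Again \eqref{Nlip} gives the claim.
\end{proof}

\subsection{Large fields}
The estimates so far depend on $q$. For large $q$ we can use tangent spaces instead.

\begin{proposition}\label{uniform}
For $V(n)=S^d\FF^n$ and $s=\lceil N/(kn)\rceil$, we have $H(T_{s,n})\ge N-o(n^d)$, uniformly over all finite fields of characteristic $p>\max_jd_j$.
\end{proposition}

\begin{proof}
We prove the bound $N-O(n^{d-1})-O(n^d/\ln q)$, with constants depending only on $\bd$. For any prescribed error, this leaves finitely many $q$, and Theorem~\ref{entropythm} covers those.

Over the algebraic closure, let $\bar V$ be the quotient of $S^d\bar\FF^n$ by the monomials divisible by a $p$th power of a variable. It has dimension $N-O(n^{d-1})$. It is an irreducible $\GL_n$-module: a submodule is spanned by monomials, and the root operators connect any two monomials whose exponents are less than $p$. Let $\mathcal T_x\subset\bar V$ be the image of the differential of $\varphi$ at $x$. Evaluating at $k$ distinct variables shows that its generic dimension $\tau$ lies between $k(n-k)$ and $kn$.

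We repeat the stationarity argument of \cite{Adl,BC}. For general points, put $K_i=\mathcal T_y\cap(\mathcal T_{x_1}+\dots+\mathcal T_{x_i})$. Suppose that $0<\dim K_i=\dim K_{i+1}$. Then $K_i$ is unchanged when one of the $x_j$ is replaced by another general point, and hence when all of them are. So the intersection of all sums of $i$ tangent spaces that have the generic dimension is a nonzero submodule. It must be $\bar V$.

It follows that at most $\tau$ of the successive tangent spaces fail to be independent before $\bar V$ is filled. Thus the Jacobian of $P\mapsto T_{s,n}$ has generic rank $r\ge N-O(n^{d-1})$.

Choose a nonzero $r\times r$ minor. It has degree at most $dr$, and it vanishes to order at least $r-r(P)$ at a point $P$ where the Jacobian has rank $r(P)$. The average order of vanishing of a nonzero polynomial over the $\FF_q$-points is at most its degree divided by $q$ \cite{DKSS}. So $\EE\,r(P)\ge(1-d/q)r$.

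Given $T_{s,n}$, we can specify $P$ by a nonsingular minor of size $r(P)$, the other $skn-r(P)$ coordinates, and one of at most $d^{r(P)}$ nonsingular solutions, by B\'ezout's theorem. Hence $H(P\mid T_{s,n})\le skn-\EE\,r(P)+O(n^d/\ln q)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofs}

\subsection{From entropy to rank}
Entropy $N-o(n^d)$ is compatible with a support of exponentially small density. We show that a few more terms suffice to reach almost every form. The argument combines the leftover hash lemma \cite{ILL} with a sequential coupling in the manner of Marton \cite{Marton}.

\begin{lemma}\label{transport}
Fix a small $\theta>0$. Let $T$ be a random element of $V(n)$ with $H(T)\ge N(n)-\theta^2n^d$. For large $n$, it can be coupled with a uniform $T^*$ so that $T-T^*$ has expected rank $O(\theta n^{d-1})$. The implied constant is independent of $\theta$ and $q$, and the threshold for $n$ is independent of $q$.
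\end{lemma}

\begin{proof}
Lift $T$ to a uniform point $Y$ of its fiber in $\bigotimes_jE_j(n)^{\otimes d_j}$. The entropy of $Y$ is also within $\theta^2n^d$ of its maximum. Elementary tensors map to elements of rank at most $2^d$, so it suffices to treat $Y$ and tensor rank.

View $Y$ as a list of $L=O(n^{d-1})$ vectors $Y_i$ in the last tensor factor $E$. Put $e=\dim E$ and $b=\lceil\theta n\rceil$. Let $g:E\to\FF^{e-2b}$ be a uniform linear surjection.

For a law $\mu$ on $E$, the points of mass greater than $q^{b-e}$ have total mass at most $(e-H(\mu)+1)/b$. The rest of $\mu$ has collision probability at most $q^{b-e}$. Two distinct points have the same image under $g$ with probability at most $q^{2b-e}$. Cauchy--Schwarz therefore gives
\[
 \EE_g\|g_*\mu-\text{uniform}\|\le\frac{e-H(\mu)+1}{b}+q^{-b/2}.
\]
Apply this to the law of $Y_i$ given $Y_1,\dots,Y_{i-1}$, and sum over $i$. By the chain rule, for some fixed $g$ the sum of the expected distances is at most
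\[
 (\theta^2n^d+L)/b+Lq^{-b/2}=O(\theta n^{d-1}).
\]

Now construct the pairs $(Y_i,Y_i^*)$ successively. Given the past, let $Y_i$ have its prescribed conditional law and let $Y_i^*$ be uniform, coupled so that $gY_i=gY_i^*$ as often as possible. Then $Y^*$ is uniform. The expected number of failures is $O(\theta n^{d-1})$, and each costs one elementary tensor. The rest of $Y-Y^*$ has last factor in $\ker g$, so it has tensor rank $O(bn^{d-2})$.
\end{proof}

Applying Theorem~\ref{entropythm} and Lemma~\ref{transport} with $s=\lceil N(n)/(mn)\rceil$ gives the following.

\begin{corollary}\label{mean}
In every admissible family over a fixed finite field, a uniform element of $V(n)$ has expected rank at most $N(n)/(mn)+o(n^{d-1})$.
\end{corollary}

\subsection{The results}

\begin{proof}[Proof of Theorem~\ref{main}]
There are at most $q^{s(kn+1)}$ forms of rank at most $s$. This gives the lower bound for all but a fraction $q^{-\varepsilon N/2}$ of the forms.

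By Proposition~\ref{uniform} and Lemma~\ref{transport}, a uniform form has expected rank at most $(1+o(1))N/(kn)$, uniformly in $q$. Such a form is the image of a uniform tensor in $(\FF^n)^{\otimes d}$, which is a list of $n^{d-1}$ independent vectors. Changing one vector changes the rank of the form by at most $2^d$. By the bounded differences inequality \cite{McD}, the rank exceeds its mean by $\lambda n^{d-1}$ with probability at most $\exp(-2\lambda^2n^{d-1}/4^d)$. This proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{secant}]
We have $H(T_{s,n})\le\log_q|\Sigma_s(\FF_q)|\le\min\{s(kn+1),N\}$. The left side is concave and nondecreasing in $s$, and it vanishes at $s=0$. It equals $(1-o(1))N$ at $s=\lceil N/(kn)\rceil$ by Proposition~\ref{uniform}. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
Fix $L$. After adding fewer than $L$ variables, we may assume that $n=L\nu$. Split the variables into blocks $z_{j,1},\dots,z_{j,\nu}$ spanning spaces $Z_j$, for $0\le j<L$. Put $X_j=Z_0\oplus\dots\oplus Z_{j-1}$. Sorting monomials by the last block that they involve gives
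\[
 S^d\FF^n=V_0\oplus\bigoplus_{j=1}^{L-1}V_j,\qquad V_j=Z_j\cdot S^{d-1}X_j\quad(j\ge1),
\]
where each monomial of $V_0$ has degree at least two in some block. Every such monomial is a multiple of one of $L\nu^2n^{d-3}$ monomials of degree $d-1$. So each element of $V_0$ has Chow rank at most $n^{d-1}/L$.

Let $g_1,\dots,g_\nu$ be independent uniform forms of degree $d-1$, and put
\[
 G=\sum_{i=1}^\nu\Bigl(\sum_jz_{j,i}\Bigr)g_i .
\]
This form also has Chow rank at most $n^{d-1}/L$. For $j\ge1$, its component in $V_j$ is $\sum_iz_{j,i}\,g_i|_{X_j}$ plus a term that depends only on other coefficients of the $g_i$. Here $g_i|_{X_j}$ is the part of $g_i$ in $S^{d-1}X_j$. That component is therefore uniform. Hence, for any fixed $f$, the component of $f-G$ in $V_j$ is uniform.

By Example~\ref{examples} and Corollary~\ref{mean}, the expected Chow rank of this component is at most
\[
 \frac{(j\nu)^{d-1}}{(d-1)!\,(1+(d-1)j)}+o(n^{d-1}).
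\]
Sum over $j$ and use $\sum_{j<L}j^{d-2}\le L^{d-1}/(d-1)$. The Chow rank of $f$ is at most
\[
 \frac{n^{d-1}}{(d-1)^2\,(d-1)!}+\frac{2n^{d-1}}L+o(n^{d-1}).
\]
Since $L$ is arbitrary and $N/(dn)\sim n^{d-1}/(d^2(d-1)!)$, the theorem follows.
\end{proof}

\end{document}
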